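\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\diam}{diam}

\title[Which equivalence relations can replace $E_0$?]{Learning algebraic structures:\\ which equivalence relations can replace $E_0$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazhenov, Cipriani, and San Mauro proved that a countable family of structures is learnable exactly when its isomorphism relation reduces continuously to $E_0$. We determine all equivalence relations with analytic classes that can replace $E_0$ in this theorem. The orbit relation of a Polish group action can do so if and only if it is nonsmooth and all its orbits are $F_\sigma$. Along the way, we find two nonlearnable families such that every nonlearnable family contains a continuously embedded copy of one of them. We then characterize the finite families learned by an arbitrary Polish group action, through a converse to the Pullback Theorem. Finally, we show that every analytic P-ideal has the learning power of either $E_0$ or $E_3$. This settles a question about $Z_0$.
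\end{abstract}

\maketitle

\section{Introduction}

This paper determines the exact scope of the theorem that ties the learning of algebraic structures to Borel equivalence relations.

\smallskip

In the model of inductive inference due to Gold~\cite{Gol} and Putnam~\cite{Put}, a learner reads a stream of data and may revise its opinion finitely often. Fokina, K\"otzing, and San Mauro~\cite{FKS} and Bazhenov, Fokina, and San Mauro~\cite{BFS} adapted this model to countable structures. The data now describe a copy of some member of a known countable family $\K$, and the learner must identify that member.

The main theorem of Bazhenov, Cipriani, and San Mauro~\cite[Theorem~3.1]{BCS} says that this is possible precisely when isomorphism on the copies of members of $\K$ reduces continuously to $E_0$. They call $\K$ \emph{$E$-learnable} if there is such a reduction to $E$. By separate constructions they show that $E_1$ and $E_2$ can replace $E_0$ in their theorem, whereas $E_3$, $Z_0$, and $E_{set}$ cannot. They leave open the learning power of $Z_0$. Later work compared $E$-learnability with classical learning criteria~\cite{BCJSS} and computed it for the finite Friedman--Stanley jumps of equality~\cite{CMS}.

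These results deal with one relation, or one tower of relations, at a time. They do not tell us which property of $E_0$ makes the theorem true. Our main result does (Theorem~\ref{thm:main}). \emph{Let $E$ be an equivalence relation with analytic classes on a Polish space. Then $E$-learnability coincides with learnability if and only if the following hold:}
\begin{itemize}
\item[(a)] \emph{some nonempty closed set has infinitely many $E$-classes dense in it;}
\item[(b)] \emph{for every class $C$ and every sequence $(D_n)$ of other classes, $C$ is covered by countably many closed sets, each missing $D_n$ for infinitely many $n$.}
\end{itemize}
For a Polish group action, the two conditions together say that \emph{$E$ is nonsmooth and every orbit is $F_\sigma$} (Theorem~\ref{thm:orbit}). The proof also yields a dichotomy: there are two fixed nonlearnable families, and one of them embeds continuously into any given nonlearnable family (Corollary~\ref{cor:basis}).

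We then turn to relations that learn more than $E_0$. In Section~5 we prove that, \emph{for the orbit relation $E$ of any Polish group action, a finite family is $E$-learnable if and only if it injects into the set of orbits so as to preserve the back-and-forth relations} (Corollary~\ref{cor:finite}). This criterion fails for infinite families. In Section~6 we show that \emph{$Z_0$ and $E_3$ learn the same families}, and that so does every analytic P-ideal which is not $F_\sigma$. This answers \cite[Question~1]{BCS}.

\smallskip

Two earlier works are close to our main theorem. Rossegger, Slaman, and Steifer~\cite{RSS} characterized, by $F_\sigma$ separation, the relations for which any countably many classes can be told apart in the limit. It follows at once that a relation with $F_\sigma$ classes learns only learnable families. Lecomte~\cite{Lec} gave dichotomies that detect when a Borel equivalence relation, or one of its classes, is not $F_\sigma$. Condition (b) is strictly weaker than each of these $F_\sigma$ conditions (Remark~\ref{rem:example}). Other antecedents are credited where they are used.

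\section{Preliminaries}

Our reference for descriptive set theory is \cite{Kec}. Statement numbers in \cite{BCS} refer to its arXiv version. The letters $\alpha,\beta,\gamma,\delta$ denote nonzero countable ordinals.

\subsection*{Equivalence relations}
A nonempty subset of a metrizable space is \emph{analytic} if it is a continuous image of $\omega^\omega$. Every nonempty Borel subset of a Polish space is analytic. An equivalence relation is \emph{smooth} if it is Borel reducible to equality on $2^\omega$.

We identify $2^\omega$ with the power set of $\omega$. For an ideal $J$ on $\omega$, let $x\mathrel{E_J}y$ mean $x\triangle y\in J$. The relations $E_0$, $E_2$, and $Z_0$ come from the ideals of finite sets, of sets $x$ with $\sum_{k\in x}1/(k+1)<\infty$, and of sets of density zero. Identifying $\omega$ with $\omega\times\omega$, we get $E_1$ from the sets with finitely many nonempty columns, and $E_3$ from the sets whose columns are all finite.

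\subsection*{Group actions}
A \emph{Polish group action} is a continuous action of a Polish group $G$ on a Polish space $X$. Its set of orbits is $X/G$, and each orbit is Borel \cite[15.14]{Kec}. If $B\subseteq X$ is $\bS^0_\alpha$, then its \emph{Vaught transform}
\[
B^{\Delta}=\{x : \{g\in G: gx\in B\}\text{ is nonmeager}\}
\]
is an invariant $\bS^0_\alpha$ set \cite{Vau}.

\subsection*{Structures and infinitary formulas}
Signatures are countable and relational, and structures have domain $\omega$. We identify a structure with its atomic diagram, a point of $2^\omega$. The set $\Iso(\A)$ of copies of $\A$ is then an orbit of the usual action of $S_\infty$.

A $\Sigma^{\inf}_\alpha$ formula is a countable disjunction of formulas $\exists\bar y\,\psi$, where each $\psi$ is either finitary and quantifier-free or the negation of a $\Sigma^{\inf}_\beta$ formula with $\beta<\alpha$. By \cite{Vau}, an isomorphism-invariant set of structures is $\bS^0_\alpha$ if and only if it is defined by a $\Sigma^{\inf}_\alpha$ sentence.

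\subsection*{The learning framework}
A \emph{family} is a nonempty countable set $\K$ of pairwise nonisomorphic structures in one signature. Its \emph{learning domain} is $\LD(\K)=\bigcup_{\A\in\K}\Iso(\A)$. The family is \emph{learnable} if there is a \emph{learner} $\M\colon2^{<\omega}\to\K$ such that $\M(\mathcal S{\restriction}s)=\A$ for all large $s$, whenever $\A\in\K$ and $\mathcal S\cong\A$. (The conjecture ``?'' allowed in \cite{BCS} can be replaced by any fixed member of $\K$.) We do not require the structures to be computable, although those in our examples are.

\begin{defn}
Let $E$ be an equivalence relation on a space $X$. A family $\K$ is \emph{$E$-learnable} if there is a continuous $\Gamma\colon\LD(\K)\to X$ such that
\[
\mathcal S\cong\mathcal S'\ \Leftrightarrow\ \Gamma(\mathcal S)\mathrel{E}\Gamma(\mathcal S').
\]
If $E$ is isomorphism on $\LD(\K')$, we say that $\K$ \emph{embeds continuously} into $\K'$.
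\end{defn}

This is the definition of \cite{BCJSS,CMS}. In \cite{BCS}, the map $\Gamma$ has to be continuous on all of $2^\omega$. The reductions built in Sections~3, 4, and 6 have this property, so the results of those sections hold under either convention.

A subset $\K'\subseteq\K$ is \emph{$\Sigma_\alpha$-definable} if it consists of the members of $\K$ that satisfy some $\Sigma^{\inf}_\alpha$ sentence. Equivalently, $\LD(\K')$ is $\bS^0_\alpha$ in $\LD(\K)$. Indeed, if $\LD(\K')=B\cap\LD(\K)$, then also $\LD(\K')=B^\Delta\cap\LD(\K)$. The following known fact is thus a topological form of \cite[Theorem~3]{BFS}; see also \cite{RSS}.

\begin{lemma}\label{lem:guess}
Let $Z\subseteq2^\omega$, and let $c$ map $Z$ into a nonempty countable set $I$. There is $\M\colon2^{<\omega}\to I$ with $\lim_s\M(z{\restriction}s)=c(z)$ for all $z\in Z$ if and only if all fibers of $c$ are $F_\sigma$ in $Z$. In particular, $\K$ is learnable if and only if $\Iso(\A)$ is $F_\sigma$ in $\LD(\K)$ for every $\A\in\K$.
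\end{lemma}

\begin{proof}
The condition $\exists m\,\forall s\geq m\ \M(z{\restriction}s)=i$ is $F_\sigma$. Conversely, cover $Z$ by closed sets $F_k$ such that $c$ has constant value $i_k$ on $F_k\cap Z$. Let $\M(\sigma)=i_k$ for the least $k$ such that $\sigma$ has an extension in $F_k$. If there is no such $k$, define $\M(\sigma)$ arbitrarily.
\end{proof}

\section{Two obstructions to learnability}

In this section, we find out when an equivalence relation learns some nonlearnable family. The relevant notion is the following.

\begin{defn}
A sequence $(D_n)_{n\in\omega}$ of subsets of a space \emph{approaches} a set $C$ if every countable cover of $C$ by closed sets has a member that meets $D_n$ for all but finitely many $n$. An $E$-class $C$ is a \emph{limit class} if it is approached by a sequence of $E$-classes different from $C$. The sequence may have repetitions.
\end{defn}

We record three immediate facts. An $F_\sigma$ class is never a limit class. If $(D_n)$ approaches $C$, then so does every subsequence. Finally, a continuous reduction sends a limit class into a limit class, since closed covers can be pulled back.

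For orbits, the first fact has a converse. Its proof is a Baire category form of the locking sequence argument from learning theory.

\begin{lemma}\label{lem:orbit}
Let a Polish group $G$ act continuously on a metrizable space. An orbit is a limit class if and only if it is not $F_\sigma$.
\end{lemma}

\begin{proof}
Suppose that $C=Gx$ is not $F_\sigma$. Let $(V_n)$ be a decreasing basis of open neighborhoods of the identity. Countably many translates of $\overline{V_nx}$ cover $C$. Hence $\overline{V_nx}\not\subseteq C$, and we can choose $y_n\in\overline{V_nx}\setminus C$.

Let $C\subseteq\bigcup_kF_k$, with each $F_k$ closed. By the Baire category theorem in $G$, there are $k$, $m$, and $g$ such that $gV_mx\subseteq F_k$. Then $gy_n\in F_k$ for all $n\geq m$. So the orbits $Gy_n$ approach $C$.
\end{proof}

The next lemma turns a limit class into a reduction. For a constant sequence, it is essentially the Kechris--Louveau--Woodin form of Hurewicz's theorem \cite[21.22]{Kec}. Its first step is a standard kernel argument, as in \cite{Sol94}.

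\begin{lemma}\label{lem:hurewicz}
Suppose that $(D_n)$ approaches an analytic set $C$ in a metrizable space $X$. Then there is $N$ with the following property. For any pairwise disjoint closed sets $F_n\subseteq2^\omega$, $n\geq N$, there is a continuous $\Gamma\colon2^\omega\to X$ such that
\[
\Gamma[F_n]\subseteq D_n\ \text{ for } n\geq N,\qquad \Gamma\Big[2^\omega\setminus\bigcup_{n\geq N}F_n\Big]\subseteq C.
\]
\end{lemma}

\begin{proof}
Call a subset of $X$ \emph{small} if it is covered by countably many closed sets, each missing $D_n$ for infinitely many $n$. The small sets form a $\sigma$-ideal, and $C$ is not small. Fix a continuous surjection $\pi\colon\omega^\omega\to C$. Remove from $\omega^\omega$ all basic open sets with small image, and let $P$ be the remaining closed set.

The set $\pi[\omega^\omega\setminus P]$ is small. Hence $P\neq\emptyset$, and $\pi[U]$ is not small for any nonempty relatively open $U\subseteq P$. For each such $U$ we can therefore fix $m(U)$ with
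\[
D_n\cap\overline{\pi[U]}\neq\emptyset\quad\text{for all }n\geq m(U).
\]

Let $d$ be a bounded compatible metric on $X$. Metrize $P$ by adding $d(\pi(p),\pi(q))$ to the usual distance between $p$ and $q$. This metric is compatible and complete, and $\pi$ does not increase distances. For each nonempty open $U\subseteq P$, fix a nonempty open $U^*$ with $\overline{U^*}\subseteq U$ and $\diam U^*\leq\frac12\diam U$.

Put $N=m(P)$. Let the sets $F_n$, $n\geq N$, be given, and put $F_j=\emptyset$ for $j<N$.

\subsection*{Construction}
We build a tree. Each node carries a triple $(W,U,n)$ such that:
\begin{itemize}
\item $W\subseteq2^\omega$ is clopen, possibly empty, and misses $F_j$ for all $j<n$;
\item $U\subseteq P$ is nonempty and open, and $n\geq m(U)$.
\end{itemize}
The root carries $(2^\omega,P,N)$. Given a node with triple $(W,U,n)$, choose a point $y\in D_n\cap\overline{\pi[U]}$, called its \emph{value}. Define $U_l$ and $n_l$, for $l\in\omega$, as follows.
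\begin{itemize}
\item Put $n_0=n+1$. If $m(U^*)\leq n+1$, put $U_0=U^*$. Otherwise put $U_0=U$, and call this step \emph{idle}.
\item For $l\geq1$, put $U_l=\{p\in U: d(\pi(p),y)<2^{-l}\}^*$ and $n_l=\max\{n+1,m(U_l)\}$.
\end{itemize}
The sets $F_j$ are compact and pairwise disjoint. So there are clopen sets $W=O_0\supseteq O_1\supseteq\cdots$ with intersection $W\cap F_n$ such that $O_l\cap F_j=\emptyset$ whenever $n<j<n_l$. (For $l=0$ this requirement is vacuous.) The $l$th child of the node carries $(O_l\setminus O_{l+1},U_l,n_l)$. This triple has the required properties. The first coordinates of the children partition $W\setminus F_n$.

\subsection*{Verification}
For $z\in2^\omega$, the nodes whose first coordinate contains $z$ form a path starting at the root. If the path ends at a node with triple $(W,U,n)$, then $z\in F_n$. In this case, let $\Gamma(z)$ be the value of that node. It lies in $D_n$.

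Suppose that the path is infinite. Its third coordinates tend to infinity, so $z\notin\bigcup_nF_n$. Its steps cannot all be idle from some point on, because $U$ would then stay fixed while $n$ grew past $m(U^*)$. At each step that is not idle, the new open set has its closure inside the old one, and has at most half its diameter. Hence the second coordinates intersect in a single point $p$. Let $\Gamma(z)=\pi(p)\in C$.

It remains to check continuity. Every triple $(W,U,n)$ in the tree satisfies $\Gamma[W]\subseteq\overline{\pi[U]}$. This gives continuity at points with an infinite path. Now let the path of $z$ end at a node with value $y$, and let $l\geq1$. The neighborhood $O_l$ of $z$ is the union of $W\cap F_n$ and the first coordinates of the children with index at least $l$. So $\Gamma$ maps $O_l$ into the closed ball of radius $2^{-l}$ about $y$.
\end{proof}

We now introduce the two test families. The first is the pair of linear orders $\{\omega,\zeta\}$, where $\zeta$ is the order type of the integers. It is known to be nonlearnable \cite{BFS,BCS}.

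The second is $\mathfrak G=\{\mathcal G_n:n\in\omega\}\cup\{\mathcal G_\infty\}$. Its signature consists of unary predicates indexed by $\omega$, which we call colors. Every element has exactly one color.
\begin{itemize}
\item $\mathcal G_n$ has $n$ elements of each color $k<n$, infinitely many elements of color $n$, and no others.
\item $\mathcal G_\infty$ has infinitely many elements of each color.
\end{itemize}
This family is nonlearnable too. Suppose that $\M$ learns it. Every finite colored set extends to a copy of some $\mathcal G_n$. So it has a finite extension that forces $\M$ to output $\mathcal G_n$ at an arbitrarily late stage. Alternate such extensions with steps that, in round $s$, add an element of each color $k\leq s$. The result is a copy of $\mathcal G_\infty$ on which $\M$ errs infinitely often.

\begin{thm}\label{thm:upper}
Let $E$ be an equivalence relation with analytic classes on a metrizable space. The following are equivalent:
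\begin{enumerate}
\item every $E$-learnable family is learnable;
\item neither $\{\omega,\zeta\}$ nor $\mathfrak G$ is $E$-learnable;
\item $E$ has no limit class.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Both families are nonlearnable.

$(2)\Rightarrow(3)$: Suppose that classes $D_n\neq C$ approach a class $C$. Passing to a subsequence, assume that the $D_n$ are all equal or pairwise distinct. Take $N$ as in Lemma~\ref{lem:hurewicz}.

If they are all equal, let $F_{N+k}$ be the set of linear orders on $\omega$ whose least element is $k$. These sets are closed and pairwise disjoint. The lemma gives a continuous map sending the copies of $\omega$ into $D_0$ and those of $\zeta$ into $C$. So $\{\omega,\zeta\}$ is $E$-learnable.

If they are pairwise distinct, let $F_{N+n}$ be the set of structures in which every element has one of the colors $0,\dots,n$, and each color $k<n$ occurs at most $n$ times. These sets are closed. They are pairwise disjoint, since a structure belonging to two of them would be finite. Moreover, $\Iso(\mathcal G_n)\subseteq F_{N+n}$, and $\Iso(\mathcal G_\infty)$ misses all of them. By the lemma, $\mathfrak G$ is $E$-learnable.

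$(3)\Rightarrow(1)$: Let $\K$ be nonlearnable. By Lemmas~\ref{lem:guess} and~\ref{lem:orbit}, isomorphism on $\LD(\K)$ has a limit class. A continuous reduction to $E$ would send it into a limit class of $E$.
\end{proof}

\begin{cor}\label{cor:basis}
A family $\K$ is nonlearnable if and only if $\{\omega,\zeta\}$ or $\mathfrak G$ embeds continuously into $\K$.
\end{cor}

\begin{proof}
Apply the theorem to isomorphism on $\LD(\K)$. By Lemmas~\ref{lem:guess} and~\ref{lem:orbit}, condition (3) says that $\K$ is learnable.
\end{proof}

Both test families are needed. The infinite family $\mathfrak G$ cannot embed into a pair. In the other direction, each $\Iso(\mathcal G_n)$, $n\in\omega$, is closed in $\LD(\mathfrak G)$. So every pair from $\mathfrak G$ is learnable, and $\{\omega,\zeta\}$ does not embed into $\mathfrak G$. The corollary also shows that a relation learns some finite nonlearnable family if and only if it learns $\{\omega,\zeta\}$.

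\section{Characterizing the relations that can replace $E_0$}

Say that $E$ \emph{captures learnability} if the $E$-learnable families are exactly the learnable ones. In these terms, \cite[Theorem~3.1]{BCS} states that $E_0$ captures learnability.

We shall use some structures from the proof of \cite[Theorem~5.2]{BCS}. The structure $\B_\infty$ is partitioned by unary predicates into \emph{boxes} indexed by $\omega$. Each box is ordered in type $\omega$, and elements of different boxes are incomparable. The structure $\B_n$ is obtained from $\B_\infty$ by reversing the order of the $n$th box.

\begin{thm}\label{thm:main}
Let $E$ be an equivalence relation with analytic classes on a Polish space $X$. Then $E$ captures learnability if and only if:
\begin{itemize}
\item[(a)] there is a nonempty closed $F\subseteq X$ such that $C\cap F$ is dense in $F$ for infinitely many classes $C$; and
\item[(b)] $E$ has no limit class.
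\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to prove that (a) holds if and only if every learnable family is $E$-learnable.

$(\Rightarrow)$: Let $\M$ learn $\K$. Choose distinct classes $C_{\A}$, $\A\in\K$, that are dense in $F$, and fix a complete compatible metric on $X$. By recursion on $\sigma\in2^{<\omega}$, choose points $x_\sigma\in F\cap C_{\M(\sigma)}$ as follows. The first point is arbitrary. Let $\tau$ extend $\sigma$ by one bit. If $\M(\tau)=\M(\sigma)$, put $x_\tau=x_\sigma$. Otherwise, use density to choose $x_\tau$ within $2^{-|\sigma|}$ of $x_\sigma$.

The limit $\Gamma(z)=\lim_sx_{z\restriction s}$ exists uniformly in $z\in2^\omega$, so $\Gamma$ is continuous. If $z$ is a copy of $\A\in\K$, then the sequence is eventually constant, and $\Gamma(z)\in C_{\A}$.

$(\Leftarrow)$: The family $\mathfrak B=\{\B_n:n\in\omega\}$ is learnable, because the $\Sigma_2$ sentence ``the $n$th box has a greatest element'' singles out $\B_n$. Let $\Gamma$ witness that $\mathfrak B$ is $E$-learnable. All the $\B_n$ have the same finite substructures up to isomorphism, so each $\Iso(\B_n)$ is dense in $\LD(\mathfrak B)$. Hence the closure of $\Gamma[\LD(\mathfrak B)]$ witnesses (a).
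\end{proof}

\begin{cor}
Every nonsmooth Borel equivalence relation with $F_\sigma$ classes on a Polish space captures learnability.
\end{cor}

\begin{proof}
Condition (b) is clear. By the Harrington--Kechris--Louveau theorem \cite{HKL}, $E_0$ reduces continuously to every nonsmooth Borel equivalence relation. The range of such a reduction is compact, and the image of each $E_0$-class is dense in it. This gives (a).
\end{proof}

This corollary contains Theorems~3.1, 4.1, and 4.2 of \cite{BCS}, which concern $E_0$, $E_1$, and $E_2$. For group actions, its hypotheses of nonsmoothness and $F_\sigma$ classes are also necessary.

\begin{thm}\label{thm:orbit}
The orbit relation $E$ of a Polish group action captures learnability if and only if $E$ is nonsmooth and every orbit is $F_\sigma$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:orbit}, condition (b) says that all orbits are $F_\sigma$. Assuming this, we show that (a) holds exactly when $E$ is nonsmooth.

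\subsubsection*{Case 1} Suppose that distinct orbits have distinct closures. If $(U_k)$ is a countable basis, then $x\mapsto\{k:x\in GU_k\}$ witnesses that $E$ is smooth. Two orbits that are dense in the same nonempty closed set meet each other's closures, and so have the same closure. Thus (a) fails.

\subsubsection*{Case 2} Suppose that two distinct orbits have the same closure $F$. Every orbit contained in $F$ is meager in $F$. Otherwise, being $F_\sigma$, it would have interior in $F$, and it would meet both dense orbits. The points whose orbit is dense in $F$ form a dense $G_\delta$ subset of $F$. So there are uncountably many such orbits, and (a) holds.

By the topological zero-one law \cite[8.46]{Kec}, every invariant Borel subset of $F$ is meager or comeager. A Borel reduction to equality would therefore be constant on a comeager subset of $F$. This is impossible, since the orbits are meager. So $E$ is nonsmooth.
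\end{proof}

\begin{remark}\label{rem:example}
For general Borel relations, neither condition of Theorem~\ref{thm:orbit} is necessary. Fix any nonempty Borel set $B\subseteq2^\omega$, and define $E$ on two disjoint copies of $2^\omega$. On the first copy, keep a countably infinite set of $E_0$-classes. On the second, make $B$ a class. Let all other classes be singletons.

This relation is smooth and satisfies (a). Only $B$ could be a limit class. A sequence approaching $B$ must eventually lie in the second copy. So it has a subsequence of singletons $\{y_n\}$, with $y_n\notin B$, converging to some $y$. But then $2^\omega\setminus\{y_n:n\in\omega\}$ is an open set together with at most one point. It is thus an $F_\sigma$ set that contains $B$ and misses every $y_n$, a contradiction.

Hence $E$ captures learnability, however complex $B$ is. If $B$ consists of the infinite subsets of $\omega$, then $B$ cannot be separated by an $F_\sigma$ set from the countably many remaining points of its copy. So $E$ also fails the separation condition of \cite{RSS}.
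\end{remark}

\section{Learning with the help of a Polish group action}

We now allow orbits of any complexity. Fix a Polish group action of $G$ on $X$, with orbit relation $E$. For orbits $i$ and $j$, write
\[
i\preceq_\alpha j\ \Leftrightarrow\ \text{every invariant $\bS^0_\alpha$ set containing $i$ contains $j$}.
\]
For structures, $\A\preceq_\alpha\B$ thus means that every $\Sigma^{\inf}_\alpha$ sentence true in $\A$ is true in $\B$. Up to the direction of the symbol, this is the usual $\alpha$th back-and-forth relation.

By the relativized Pullback Theorem \cite{KMV,BFS}, continuous embeddings preserve these relations. The next theorem goes the other way. For pairs of structures, its antecedents are the theorem of Ash and Knight \cite{AK} and its variants in \cite{Mon}; see also \cite{BGV}. Our proof uses Wadge's game in place of a priority construction. Wadge theory was applied to single isomorphism classes in \cite{AGHT}.

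\begin{thm}\label{thm:lift}
Let $\K$ be a family and let $f\colon\K\to X/G$. Suppose that, for all $\A\in\K$ and all $\alpha$, the set
\[
\{\B\in\K: f(\A)\preceq_\alpha f(\B)\}
\]
is $\Sigma_\alpha$-definable. Then there is a continuous $\Gamma\colon\LD(\K)\to X$ that maps $\Iso(\A)$ into $f(\A)$ for every $\A\in\K$.
\end{thm}

We first prove a fixed point lemma. Given an orbit $i$, call a Borel set $B$ \emph{$i$-positive} if $i\subseteq B^\Delta$, and \emph{$i$-null} otherwise. A countable union of $i$-null sets is $i$-null, and every $i$-positive set meets $i$.

\begin{lemma}\label{lem:fixed}
Let $I$ be a countable set of orbits. Let $Y\subseteq X$ be a $G_\delta$ set whose complement is $i$-null for every $i\in I$. Let $c\colon Y\to I$ be such that each set
\[
H^\alpha_i=\{y\in Y: i\preceq_\alpha c(y)\},\qquad i\in I,
\]
is $\bS^0_\alpha$ in $Y$. If $H^1_{e}=Y$ for some $e\in I$, then $y\in c(y)$ for some $y\in Y$.
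\end{lemma}

\begin{proof}
Vaught transforms preserve $\bS^0_\alpha$, and $X\setminus Y$ is null. So for $i,j\in I$ we have:
\begin{equation}\label{eq:transfer}
\text{if $i\preceq_\alpha j$, then every $i$-positive $\bS^0_\alpha$ subset of $Y$ is $j$-positive.}
\end{equation}
Fix $\gamma$ such that all orbits in $I$ are $\bS^0_\gamma$. Then $\preceq_\gamma$ is equality on $I$.

\subsection*{A tower of topologies}
For $\alpha\leq\gamma$, choose countable collections $\mathcal C_\alpha$ of $\bS^0_\alpha$ subsets of $Y$, with $H^\alpha_i\in\mathcal C_\alpha$ for all $i\in I$. By closing off in $\omega$ steps, arrange that for $\alpha>1$ each member of $\mathcal C_\alpha$ is a union of complements of members of $\bigcup_{\beta<\alpha}\mathcal C_\beta$. Let $t_\alpha$ be generated by the topology of $Y$ and the complements of all members of $\bigcup_{\beta<\alpha}\mathcal C_\beta$.

These topologies increase with $\alpha$, and $\mathcal C_\alpha\subseteq t_\alpha\subseteq\bS^0_\alpha(Y)$. The topology $t_{\alpha+1}$ arises by declaring countably many $t_\alpha$-closed sets open. Hence its open sets are $F_\sigma$ in $t_\alpha$. For limit $\beta$, the union of the earlier topologies is a basis of $t_\beta$. By induction and \cite[13.2, 13.3]{Kec}, every $t_\alpha$ is Polish.

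Call a pair $(W,i)$, with $i\in I$, \emph{$\alpha$-good} if $W$ is a $t_\alpha$-open, $i$-positive subset of $H^\alpha_i$. By \eqref{eq:transfer}, such a $W$ is $c(y)$-positive for every $y\in W$.

\begin{claim}
If $\alpha\leq\beta\leq\gamma$ and $(W,i)$ is $\alpha$-good, then there is a $\beta$-good pair $(W',j)$ with $W'\subseteq W$.
\end{claim}

The claim implies the lemma. Indeed, $(Y,e)$ is $1$-good, so there is a $\gamma$-good pair $(W',j)$. Then $c$ has constant value $j$ on $W'$, and $W'$ meets $j$.

We prove the claim by induction on $\beta$. There is nothing to prove if $\beta=\alpha$.

\subsection*{The successor step}
Let $\beta=\delta+1>\alpha$. By the induction hypothesis, we may assume that $(W,i)$ is $\delta$-good. In this step, topological notions refer to $t_\delta$ and to a complete metric for it. For $j\in I$, let $S_j$ be the set of points all of whose open neighborhoods are $j$-positive. This set is closed, and its complement is $j$-null by second countability.

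Call a $\delta$-good pair $(V,j)$ \emph{stable} if $c(y)\preceq_\delta j$ for all $y\in V\cap S_j$. We first show that there is a stable pair with $V\subseteq W$. Suppose not, and start from $(W_0,i_0)=(W,i)$. Given a $\delta$-good pair $(W_n,i_n)$ with $W_n\subseteq W$, choose $y_n\in W_n\cap S_{i_n}$ such that
\[
i_{n+1}:=c(y_n)\not\preceq_\delta i_n.
\]
Take an open neighborhood $W_{n+1}\subseteq H^\delta_{i_{n+1}}$ of $y_n$, with closure inside $W_n$ and diameter below $2^{-n}$. It is $i_n$-positive, since $y_n\in S_{i_n}$. Also $i_n\preceq_\delta i_{n+1}$, since $y_n\in W_n$. By \eqref{eq:transfer}, the pair $(W_{n+1},i_{n+1})$ is $\delta$-good.

The points $y_n$ converge to some $y\in\bigcap_nW_n$. For large $n$, the point $y_n$ lies in the open neighborhood $H^\delta_{c(y)}$ of $y$. As $y\in W_{n+2}$, we obtain
\[
i_{n+2}\preceq_\delta c(y)\preceq_\delta c(y_n)=i_{n+1},
\]
a contradiction.

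So we may assume that $(W,i)$ is stable. The nonempty Polish space $Z=W\cap S_i$ is covered by the $F_\sigma$ sets $H^{\delta+1}_j$, $j\in c[Z]$. By the Baire category theorem, there are $j\in c[Z]$ and an open $U\subseteq W$ with
\[
\emptyset\neq U\cap S_i\subseteq H^{\delta+1}_j.
\]
Goodness and stability give $i\preceq_\delta j\preceq_\delta i$, so $S_i=S_j$ by \eqref{eq:transfer}. Hence $U$ is $j$-positive, and so is $U\cap S_j$. Therefore $(W\cap H^{\delta+1}_j,j)$ is $\beta$-good.

\subsection*{The limit step}
Let $\beta>\alpha$ be a limit ordinal. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$, and complete metrics $d_k$ for $t_{\alpha_k}$. Put $(W_0,i_0)=(W,i)$, and suppose that $(W_n,i_n)$ is $\alpha_n$-good.

Cover $W_n$ by countably many $t_{\alpha_n}$-open sets whose $t_{\alpha_n}$-closures lie in $W_n$, and whose diameters in $d_0,\dots,d_n$ are below $2^{-n}$. One of them is $i_n$-positive, and so forms an $\alpha_n$-good pair with $i_n$. By the induction hypothesis, it contains the first coordinate of an $\alpha_{n+1}$-good pair $(W_{n+1},i_{n+1})$.

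Choose $y_n\in W_n$. This sequence converges in every $t_{\alpha_k}$. The limit $y$ is the same for all $k$, because these topologies refine $t_1$. The condition on closures gives $y\in\bigcap_nW_n$. Put $j=c(y)$. The $t_\beta$-open set $H^\beta_j$ contains a $t_{\alpha_k}$-neighborhood of $y$ for some $k$, and hence it contains some $W_n$. This $W_n$ is $j$-positive, since $y\in W_n$. So $(W_n,j)$ is $\beta$-good. The claim and the lemma are proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Put $I=f[\K]$. Extend $f$ to $\LD(\K)$ by making it constant on isomorphism classes.

We first pass to a zero-dimensional subspace of $X$. Fix a compatible metric and a countable dense set of centers. For $x\in X$, the spheres about a given center have pairwise disjoint closed preimages under $g\mapsto gx$. Only countably many of these preimages have interior. So for each center we can choose a countable dense set of positive radii whose spheres are $i$-null for all $i\in I$. Removing these spheres leaves a zero-dimensional $G_\delta$ set $Y$ whose complement is $i$-null for all $i\in I$. By \cite[7.8]{Kec}, we may identify $Y$ with the space of branches of a pruned tree $T$ on $\omega$.

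\subsection*{The game}
Two players move alternately. Player I plays the bits of some $z\in2^\omega$. Player II either passes or plays a natural number, and the numbers played so far must form a node of $T$. Player II wins if $z\notin\LD(\K)$, or if she plays infinitely many numbers and the resulting point of $Y$ belongs to $f(z)$.

Orbits are Borel and $\K$ is countable, so the game is determined by Martin's theorem \cite[20.5]{Kec}. A winning strategy for II yields the required $\Gamma$. It remains to show that I has no winning strategy.

\subsection*{Verification}
Suppose that he has one. It defines a continuous map $\tau$ from the space of legal infinite sequences of moves of II into $\LD(\K)$. Let $p$ be the sequence consisting only of passes, and put $e=f(\tau(p))$. By the hypothesis for $\alpha=1$, there is $k$ such that $e\preceq_1f(\tau(q))$ for every $q$ beginning with $k$ passes.

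For $y\in Y$, let $q_y$ consist of $k$ passes followed by the digits of $y$. Put $c(y)=f(\tau(q_y))$. The map $y\mapsto\tau(q_y)$ is continuous, so $c$ and $e$ satisfy the assumptions of Lemma~\ref{lem:fixed}. Hence $y\in c(y)$ for some $y$. Then II defeats the strategy by playing $q_y$, a contradiction.
\end{proof}

For finite families, we obtain a complete description of $E$-learnability.

\begin{cor}\label{cor:finite}
A finite family $\K$ is $E$-learnable if and only if there is an injection $f\colon\K\to X/G$ such that, for all $\alpha$ and all $\A,\B\in\K$,
\[
\A\preceq_\alpha\B\ \Rightarrow\ f(\A)\preceq_\alpha f(\B).
\]
\end{cor}

\begin{proof}
$(\Rightarrow)$: Let $f$ be induced by a continuous reduction. The members of $\K$ sent into a given invariant $\bS^0_\alpha$ set form a $\Sigma_\alpha$-definable set. Such a set is closed upward under $\preceq_\alpha$.

$(\Leftarrow)$: Each set $\mathfrak U=\{\B:f(\A)\preceq_\alpha f(\B)\}$ is closed upward under $\preceq_\alpha$. So for $\B\in\mathfrak U$ and $\B'\in\K\setminus\mathfrak U$ there is a $\Sigma^{\inf}_\alpha$ sentence $\psi_{\B,\B'}$ true in $\B$ and false in $\B'$. The finite combination $\bigvee_{\B}\bigwedge_{\B'}\psi_{\B,\B'}$ shows that $\mathfrak U$ is $\Sigma_\alpha$-definable. Apply Theorem~\ref{thm:lift}.
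\end{proof}

Theorem~\ref{thm:lift} also carries the characterization of $E_0$-learnability to higher levels.

\begin{cor}
Suppose that every orbit is $\bS^0_{\alpha+1}$, and that there is an infinite set $I$ of orbits with $i\preceq_\alpha j$ for all $i,j\in I$. Then a family $\K$ is $E$-learnable if and only if $\{\A\}$ is $\Sigma_{\alpha+1}$-definable for every $\A\in\K$.
\end{cor}

\begin{proof}
For necessity, pull back the orbits. For sufficiency, apply Theorem~\ref{thm:lift} to any injection of $\K$ into $I$. At levels up to $\alpha$, the sets in its hypothesis equal $\K$. At higher levels, every subset of $\K$ is definable.
\end{proof}

Corollary~\ref{cor:finite} does not extend to infinite families, even if $f$ is required to satisfy the full conclusion of the Pullback Theorem.

\begin{prop}\label{prop:counter}
There are a Polish group action, a family $\K$, and an injection $f\colon\K\to X/G$ such that $\K$ is not $E$-learnable, although $\{\A:f(\A)\subseteq B\}$ is $\Sigma_\alpha$-definable for every $\alpha$ and every invariant $\bS^0_\alpha$ set $B$.
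\end{prop}

\begin{proof}
Let $X=\mathbb R^\omega$ and $v(x)=\sum_k|x_{k+1}-x_k|$. The sets $\{x:v(x)\leq r\}$ are closed. Let $G$ consist of the sequences $x$ that tend to $0$ and have $v(x)<\infty$. With the norm $v$, this is a Banach space isometric to $\ell^1$. It acts continuously on $X$ by translation. Write $\bar t$ for the constant sequence with value $t$. Take $\K=\{\B_n:n\in\omega\}\cup\{\B_\infty\}$, and put
\[
f(\B_\infty)=G,\qquad f(\B_n)=G+\overline{2^{-n}}.
\]

All orbits are dense, so the assertion for $\alpha=1$ is trivial. Using the sentences that say that a box has a greatest or a least element, we see that a subset of $\K$ is $\Sigma_2$-definable if it omits $\B_\infty$ or is cofinite. Hence every subset is $\Sigma_3$-definable.

This leaves the case of an invariant $F_\sigma$ set $B\supseteq G$. By the Baire category theorem, a closed subset of $X$ inside $B$ contains a ball $g+\{h\in G:v(h)<\varepsilon\}$. It then contains $g+\bar t$ whenever $|t|<\varepsilon$, because $\bar t$ is a limit in $X$ of the sequences $(t,\dots,t,0,0,\dots)$. So $B$ contains $f(\B_n)$ for almost all $n$, as required.

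Now suppose that $\Gamma$ witnesses that $\K$ is $E$-learnable. After a translation, it maps $\Iso(\B_\infty)$ into $G$. By the Baire category theorem in $S_\infty$, there are $r$ and a finite injection $p$ such that $v\circ\Gamma\leq r$ on $V\cdot\B_\infty$, where $V$ is the set of permutations extending $p$. Choose $n$ so that the $n$th box of $\B_\infty$ misses the domain of $p$. Any finite subset of that box can be reversed by a permutation fixing everything else. Hence $V\cdot\B_n$ and $V\cdot\B_\infty$ have the same closure $F$ in $\LD(\K)$, and $v\circ\Gamma\leq r$ on $F$.

The sequences in $\Gamma[V\cdot\B_n]$ therefore converge. They lie in a single orbit other than $G$, so they have a common limit $t\neq0$. Use the two dense subsets of $F$ alternately to choose nonempty relatively open sets $U_0\supseteq U_1\supseteq\cdots$ in $F$, and indices $k_0<k_1<\cdots$, as follows. On $U_s$, the $k_s$th coordinate of $\Gamma$ is within $|t|/3$ of $0$ if $s$ is even, and within $|t|/3$ of $t$ if $s$ is odd. Then $v\circ\Gamma\geq s|t|/3$ on $U_s$. For large $s$, this is a contradiction.
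\end{proof}

\section{The learning power of $Z_0$ and of analytic P-ideals}

The relations $Z_0$ and $E_0$ learn the same finite families \cite[Theorem~6.2]{BCS}. Here we settle the case of infinite families, for a class of relations that also includes $E_0$, $E_2$, and $E_3$.

Our ideals contain all finite sets and do not contain $\omega$. An ideal $J$ is a \emph{P-ideal} if any countably many of its members are contained, modulo finite sets, in a single member. A \emph{lower semicontinuous submeasure} is a monotone subadditive map $\varphi\colon2^\omega\to[0,\infty]$ with $\varphi(\emptyset)=0$ and $\varphi(x)=\sup_n\varphi(x\cap n)$, where $n=\{0,\dots,n-1\}$. Such a map is countably subadditive, and the sets $\{x:\varphi(x)\leq q\}$ are closed. Solecki \cite{Sol99} proved that every analytic P-ideal has the form
\[
J=\{x:\|x\|=0\},\qquad\text{where }\|x\|=\inf_n\varphi(x\setminus n),
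\]
for a finite-valued lower semicontinuous submeasure $\varphi$.

Call a subset of $\K$ \emph{$\Delta_2$-definable} if both it and its complement are $\Sigma_2$-definable.

\begin{thm}\label{thm:ideal}
Let $J$ be an analytic P-ideal. If $J$ is $F_\sigma$, then $E_J$ captures learnability. Otherwise, the following are equivalent for every family $\K$:
\begin{enumerate}
\item $\K$ is $E_J$-learnable;
\item any two distinct members of $\K$ are separated by a $\Delta_2$-definable set;
\item $\K$ is $E_3$-learnable.
\end{enumerate}
\end{thm}

\begin{proof}
All $E_J$-classes are dense translates of $J$, and there are at least two of them. If $J$ is $F_\sigma$, they are therefore meager, and so there are infinitely many. Theorem~\ref{thm:main} then applies with $F=2^\omega$.

Assume that $J$ is not $F_\sigma$, and fix $\varphi$ as above. The equivalence of (2) and (3) is \cite[Theorem~5.4]{BCS}. For $b\subseteq\omega$ and $r>0$, note that
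\begin{equation}\label{eq:ball}
\{x:\|x\triangle b\|<r\}=\bigcup_n\ \bigcup_{q\in\mathbb Q,\ q<r}\{x:\varphi((x\triangle b)\setminus n)\leq q\}
\end{equation}
is an $F_\sigma$ set.

$(1)\Rightarrow(2)$: Given a reduction $\Gamma$, put $d(\A,\B)=\|\Gamma(\A)\triangle\Gamma(\B)\|$. This value does not depend on the chosen copies, and $d$ is a metric on $\K$. By \eqref{eq:ball}, open balls are $\Sigma_2$-definable. Since $\K$ is countable, so are all $d$-open sets.

Let $\A\neq\B$. Using countability again, choose $r$ with $0<r<d(\A,\B)$ such that no member of $\K$ has distance $r$ from $\A$. The ball of radius $r$ about $\A$ is $d$-clopen. So it is $\Delta_2$-definable, and it separates $\A$ from $\B$.

$(2)\Rightarrow(1)$: This direction follows from Solecki's work \cite{Sol99}, which places the ideal of $E_3$ below every such $J$. We include the argument. By \eqref{eq:ball}, there is no $r>0$ with $J=\{x:\|x\|<r\}$. Removing finite sets, we obtain sets $x\notin J$ with $\varphi(x)$ arbitrarily small. Choose $x_k\notin J$ with $\varphi(x_{k+1})\leq\|x_k\|/4$. Since $\|x\|\leq\varphi(x)$, we have
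\[
\varphi\Big(\bigcup_{m>k}x_m\Big)\leq\|x_k\|/3\longrightarrow0.
\]
So the sets $y_k=x_k\setminus\bigcup_{m>k}x_m$ are pairwise disjoint and lie outside $J$. Moreover, a subset of $\bigcup_ky_k$ that has finite intersection with each $y_k$ belongs to $J$.

Let $(\K_k)_{k\in\omega}$ be $\Delta_2$-definable sets separating the members of $\K$. By Lemma~\ref{lem:guess}, there are functions $\M_k\colon2^{<\omega}\to\{0,1\}$ that converge on $\LD(\K)$ to the characteristic function of $\LD(\K_k)$. Define a continuous map on $2^\omega$ by
\[
\Gamma(z)=\bigcup_k\{s\in y_k:\M_k(z{\restriction}s)=1\}.
\]
If $z$ is a copy of $\A\in\K$, then $\Gamma(z)$ is $E_J$-equivalent to $\bigcup\{y_k:\A\in\K_k\}$. For distinct members of $\K$, these unions differ on the whole of some $y_k$. So $\Gamma$ is a reduction.
\end{proof}

The sets of density zero form an analytic P-ideal which is well known not to be $F_\sigma$. Also, $E_3$ reduces continuously to the relation $E_{set}$ of having the same set of columns \cite[Figure~1]{BCS}. We thus obtain a negative answer to \cite[Question~1]{BCS}, which asks for a $Z_0$-learnable family that is not $E_{set}$-learnable.

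\begin{cor}
A family is $Z_0$-learnable if and only if it is $E_3$-learnable. In particular, every $Z_0$-learnable family is $E_{set}$-learnable.
\end{cor}

\section{Conclusions}

We have identified the relations with analytic classes that can play the role of $E_0$ in the characterization of learnability. We have also described the learning power of all Polish group actions on finite families, and of all analytic P-ideals on countable families. Three problems remain.
\begin{enumerate}
\item Find a criterion for the infinite families learned by an arbitrary Polish group action. By Proposition~\ref{prop:counter}, the conclusion of the Pullback Theorem is not sufficient.
\item Theorem~\ref{thm:lift} relies on determinacy. For finite families of computable structures, how strong an oracle is needed to compute the resulting embeddings?
\item The proof of Theorem~\ref{thm:ideal} uses the fact that countable metric spaces are zero-dimensional. How do the analytic P-ideals compare on families of size continuum?
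\end{enumerate}

\end{document}
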